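# Shifts and Landau damping of all zero sound condensate modes in trapped Fermi-Bose mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the mean field plus Random-Phase Approximation analytically for a large, spherically trapped Fermi-Bose mixture at zero temperature. The solution is of first order in the gas parameter and of all orders in the ratio of the boson-fermion and boson-boson couplings. For every condensate mode, and for arbitrary masses and trap frequencies, the deviation from Stringari's frequency reduces to one quadrature and the Landau damping rate to an explicit sum. If the fermions lie inside the condensate, the quadrature is also done in closed form. We obtain the bands and the strength of the fragmented fermionic spectrum, including a quadrupole band that reaches zero frequency. For moderate repulsion and equal trap frequencies, there is a window of Fermi energies in which, generically, the Kohn mode is the only undamped condensate mode.

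## I. INTRODUCTION

Degenerate mixtures of bosonic and fermionic atoms have been available since 2001 [1], and their oscillations have become a standard probe of the interaction between the species [2,3]. Experiments now range from small Fermi clouds held inside a condensate [4] to condensates immersed in a large Fermi sea [3]. At low temperature the fermions rarely collide, and the modes are of the zero sound type.

Capuzzi and Hernández [5] computed these modes numerically for a mixture of K isotopes, using a mean field plus Random-Phase Approximation (RPA). They found that the bosonic peaks depart from Stringari's frequencies [6], that the fermionic strength is fragmented, and that only the quadrupole channel has strength at very low energy. Later RPA [7] and time-dependent [8] calculations covered other mixtures and stronger couplings. Liu and Hu [9] wrote the shift and width of a condensate mode as a perturbative sum over particle-hole pairs, and evaluated it numerically for the lowest modes.

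Analytic results are more restricted. The homogeneous mixture is well understood [10]. In a trap, sum rules [11] and scaling methods [12] give mean frequencies for the lowest modes, but no Landau widths. Surface modes have been treated at weak coupling with hydrodynamic fermions [13]. The work closest to ours is that of Van Schaeybroeck and Lazarides [14]. They solved the Vlasov equation for the monopole modes of a fully segregated mixture, where the condensate reflects the fermions like a hard wall. To our knowledge, no analytic solution giving shifts and widths exists when the fermions penetrate the condensate.

This work supplies that solution, for all multipolarities and radial quantum numbers. We use the orbit expansion of the Vlasov response developed for nuclei [15]; classical trajectories have also been used to study thermal excitations and damping in pure condensates [16]. Section II sets up the expansion, Sec. III states the results, and Sec. IV discusses their scope. The derivations are in the appendices.

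## II. THE PHYSICAL SYSTEM

We consider a condensate of atoms of mass $m_B$ and $n_s$ equally populated fermion species of mass $m_F$, in spherical traps of frequencies $\omega_B$ and $\omega_F$. The contact couplings are $g_B=4\pi\hbar^2a_B/m_B>0$ between bosons, $g$ between bosons and fermions, and $g_f$ between unlike fermions. If $\rho_F$ is the total fermion density, a boson feels the mean field $g_B\rho_B+g\rho_F$. A fermion feels $g\rho_B+\bar g\rho_F$, with $\bar g=(1-1/n_s)g_f$. Reference [5] has $n_s=2$ and equal masses and traps.

We take the large-cloud limit, in which the condensate radius $R$ far exceeds both oscillator lengths. The condensate then obeys Thomas-Fermi hydrodynamics and the fermions obey the Vlasov equation. In units $m_F=\omega_F=R=1$, the parameters are

$$
\gamma=\frac{g}{g_B},\qquad \alpha=\frac{m_F}{m_B},\qquad \beta=\frac{\omega_B}{\omega_F},\qquad
\lambda=\frac{n_sg_B}{2\pi^2\hbar^3}=\frac{2n_s}{\pi}\,\alpha\,k_0a_B . \tag{2.1}
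$$

Here $k_0=m_F\omega_FR/\hbar$, which is of the order of the Fermi wave number when the clouds have comparable sizes. Thus $\lambda$ is a gas parameter; it is about $0.02$ for the largest condensate of Ref. [5]. We expand in $\lambda$ at fixed $\gamma$, $g_f/g_B$, $\alpha$, $\beta$ and Fermi energy $\varepsilon_F$. We do not expand in $\gamma$.

Let $V$ be the total fermion potential and $p(r)=\sqrt{2(\varepsilon_F-V)}$ the local Fermi momentum, set to zero outside the Fermi cloud. With $p_1=p(1)$ and $\theta=\Theta(1-r)$, the equilibrium densities are

$$
g_B\rho_F=\frac{\lambda}{3}p^3,\qquad
g_B\rho_B=\theta\left[\frac{\beta^2}{2\alpha}(1-r^2)-\frac{\lambda\gamma}{3}(p^3-p_1^3)\right]. \tag{2.2}
$$

To lowest order, $V$ is piecewise harmonic [5,17]:

$$
2(\varepsilon_F-V)=\begin{cases}Q+\kappa^2(1-r^2),& r<1,\\ Q+1-r^2,& r>1,\end{cases}
\qquad \kappa^2=1-\frac{\gamma\beta^2}{\alpha},\qquad Q=2\varepsilon_F-1 . \tag{2.3}
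$$

The fermions reach beyond the condensate when $Q>0$. For equal masses and traps, $\kappa^2=1-\gamma$ and $Q=\varepsilon_F/\mu-1$, where $\mu$ is the boson chemical potential.

### A. Collisionless approximation

Spin fluctuations do not couple to the condensate, so we keep only total densities. For oscillations proportional to $e^{-i\Omega t}$, define

$$
w=g_B\delta\rho_B+g\,\delta\rho_F,\qquad U=g\,\delta\rho_B+\bar g\,\delta\rho_F .
$$

The hydrodynamic equations give $\Omega^2\delta\rho_B=-\alpha\nabla\cdot(\rho_B\nabla w)$. The Vlasov equation reads $(D-i\Omega)\delta f=-\delta(\varepsilon-\varepsilon_F)DU$, where $D$ is the time derivative along an equilibrium orbit. Hence $g_B\delta\rho_F=\lambda XU$, with

$$
X(\Omega)U=-\frac1{4\pi}\int d^3p\;\delta(\varepsilon-\varepsilon_F)\left[U+i\Omega\,(D-i\Omega)^{-1}U\right]. \tag{2.4}
$$

Eliminating the density fluctuations, we obtain the RPA equations

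$$
\Omega^2\,(w-\lambda\gamma XU)=(K_0+\lambda K_1)\,w\quad(r<1),\qquad
U=\gamma\theta w+\lambda\left(\frac{\bar g}{g_B}-\gamma^2\theta\right)XU, \tag{2.5}
$$

$$
K_0=-\frac{\beta^2}{2}\nabla\cdot(1-r^2)\nabla,\qquad K_1=\frac{\alpha\gamma}{3}\nabla\cdot(p^3-p_1^3)\nabla . \tag{2.6}
$$

The eigenfunctions of $K_0$ are Stringari's modes $w_{nl}(r)Y_{lM}$ [6]:

$$
w_{nl}=r^lP_n^{(0,l+1/2)}(2r^2-1),\qquad \Omega_{nl}^2=\beta^2(2n^2+2nl+3n+l). \tag{2.7}
$$

They satisfy $w_{nl}(1)=1$ and $\int_0^1w_{nl}^2r^2dr=1/\mathcal N$, with $\mathcal N=4n+2l+3$. We exclude the static solution $n=l=0$.

At fixed $l$ and $M$ these eigenvalues are simple and isolated. The quadratic form of $K_1$ is bounded by a multiple of that of $K_0$, because $p^3-p_1^3=O(1-r)$. Also $\|X\|\le p_{\max}(1+|\Omega|/d)$, where $d$ is the distance from $\Omega$ to the spectrum of $-iD$. We therefore apply nondegenerate perturbation theory to Eq. (2.5). With $w=w_{nl}Y_{lM}$ and $\Omega=\Omega_{nl}$, it gives

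$$
\frac{\delta\Omega}{\Omega}=\frac{\lambda\mathcal N}{2}\left[\gamma^2\langle\theta w,X(\Omega+i0)\,\theta w\rangle-\frac{\alpha\gamma}{3\Omega^2}\int_{r<1}(p^3-p_1^3)|\nabla w|^2d^3r\right]. \tag{2.8}
$$

The first term is the dynamical response of the fermions, and the second is their static effect on the condensate profile. The coupling $g_f$ drops out, and $X$ and $p$ may be evaluated with Eq. (2.3).

Inside a particle-hole band, the prescription $+i0$ is the usual golden rule. The expansion requires that $\Omega_{nl}$ not coincide with a band edge or a discrete fermionic line.

## III. RESULTS

We take $\kappa^2>0$ in what follows. Appendix A extends the orbit formulas, and with them Eqs. (3.8) and (3.9), to $\kappa^2\le0$.

### A. Mean-field orbits and particle-hole bands

An orbit on the Fermi surface is labeled by its angular momentum $L$. Inside the condensate it is an arc of an ellipse. In the orbital plane, with the pericenter at $t=0$,

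$$
z=re^{i\varphi}=z_+e^{i\kappa t}-z_-e^{-i\kappa t},\qquad z_\pm=\frac{\sqrt{Q+\kappa^2\pm2\kappa L}}{2\kappa}. \tag{3.1}
$$

Orbits with $L^2<Q$ cross the edge with radial speed $u=\sqrt{Q-L^2}$. Let $t_1,\varphi_1$ be the time and angle from pericenter to edge, and $t_2,\varphi_2$ those from edge to apocenter. Appendix A gives, with all arguments in $(0,\pi)$,

$$
\begin{aligned}
2\kappa t_1&=\arg(Q-\kappa^2+2i\kappa u),& 2\varphi_1&=\arg[(L+iu)^2-\kappa^2],\\
2t_2&=\arg(1-Q+2iu),& 2\varphi_2&=\arg[1-(L-iu)^2].
\end{aligned} \tag{3.2}
$$

If $Q<\kappa^2$ there are also interior orbits, with $\max(Q,0)<L^2<(Q+\kappa^2)^2/4\kappa^2$. For these we set $\kappa t_1=\varphi_1=\pi/2$ and $t_2=\varphi_2=0$. Orbits that never enter the condensate do not contribute to Eq. (2.8).

Write $\tau=t_1+t_2$ and $\Phi=\varphi_1+\varphi_2$. An orbit absorbs an $l$-polar field when

$$
\Omega\tau-m\Phi=k\pi,\qquad k\in\mathbb Z,\quad m=-l,-l+2,\dots,l. \tag{3.3}
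$$

Interior orbits give sharp lines at multiples of $\kappa$, and crossing orbits give bands. In a finite cloud $L$ is quantized, so each band breaks into a comb of fragments.

Differentiating Eq. (3.2) with respect to $u$ yields

$$
\tau'=(1-\kappa^2)\frac{4Qu^2+(Q-\kappa^2)(1-Q)}{\Delta_1\Delta_2},\qquad
\Phi'=\frac1{2L}\left[\frac{Q^2-\kappa^4}{\Delta_1}+\frac{1-Q^2}{\Delta_2}\right], \tag{3.4}
$$

where $\Delta_1=(Q-\kappa^2)^2+4\kappa^2u^2$ and $\Delta_2=(1-Q)^2+4u^2$. Three features follow for $Q>0$.

1. *Monopole bands.* These are $\Omega=k\pi/\tau$. For $Q\ne\kappa^2,1$, the range of $\tau$ is the interval spanned by
$$
\tau(0)=\frac{\pi}{2\kappa}\Theta(\kappa^2-Q)+\frac\pi2\Theta(Q-1),\qquad
\tau_0=\frac1\kappa\arctan\frac{\kappa}{\sqrt Q}+\arctan\sqrt Q,\qquad \tau(u_*). \tag{3.5}
$$
Here $\tau_0$ belongs to the radial orbit. The stationary point $u_*^2=(Q-\kappa^2)(Q-1)/4Q$ counts only if $0<u_*^2<Q$.

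2. *Precession band.* For even $l\ge2$ and $\kappa\neq1$ there is a band $\Omega=|\pi-2\Phi|/\tau$, produced by the precession of the orbits. It reaches zero frequency, since $\Phi\to\pi/2$ as $L\to0$. For $\kappa<1$ one has $0<\Phi\le\pi/2$, and the monopole and dipole bands stay away from zero.

3. *Edge window.* Suppose that
$$
0<\kappa^2<Q<1. \tag{3.6}
$$
The circular orbit is then pinned to the kink of $V$ at the condensate edge. By Eq. (3.4), $\tau$ and $\Phi$ increase strictly from $0$ to $\tau_0$ and $\pi/2$. The monopole continuum is the half line $\Omega\ge\pi/\tau_0$. For $l\ge2$ the continuum covers all positive frequencies, as the branch $k=1$, $m=-2$ or $-3$ shows. A vanishing return time also occurs at a hard wall [14]; here it occurs for arbitrarily weak repulsion.

### B. Random-Phase Approximation

**General mode.** Along the arc (3.1), a Stringari mode is a trigonometric polynomial with real coefficients:

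$$
w_{nl}(r)e^{im\varphi}=z^{(l+m)/2}\,\bar z^{(l-m)/2}P_n^{(0,l+1/2)}(2z\bar z-1)=\sum_{|j|\le 2n+l}c_je^{ij\kappa t}.
$$

With $\delta_j=\Omega-j\kappa$ and $s(x)=2\sin(xt_1)/x$, define the elementary functions

$$
F_m=\sum_jc_j\,s(\delta_j),\qquad
G_m=\sum_{j,j'}c_jc_{j'}\,\frac{s(\delta_j-\delta_{j'})-\cos(\delta_{j'}t_1)\,s(\delta_j)}{\delta_{j'}}, \tag{3.7}
$$

and the weights

$$
C_{lm}=4^{-l}\binom{l+m}{(l+m)/2}\binom{l-m}{(l-m)/2}.
$$

Our main result, derived in Appendix B, is the complex shift of the mode $(n,l)$:

$$
\boxed{\begin{aligned}
\frac{\delta\Omega}{\Omega}=\frac{\lambda\mathcal N}{2}\Bigg\{&\frac{\gamma^2\Omega}{2}\sum_mC_{lm}\int L\,dL\left[G_m+\frac{F_m^2}{2}\cot(\Omega\tau-m\Phi+i0)\right]\\
&-\int_0^1dr\left[\gamma^2p\,r^2w_{nl}^2+\frac{\alpha\gamma}{3\Omega^2}(p^3-p_1^3)\left(r^2w_{nl}'^{\,2}+l(l+1)w_{nl}^2\right)\right]\Bigg\}.
\end{aligned}} \tag{3.8}
$$

The integral over $L$ runs over crossing and interior orbits. The radial integral is elementary, so only one quadrature remains. The term $G_m$ describes a single passage through the condensate, and the cotangent sums the repeated passages.

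The damping rate $\Gamma=-\mathrm{Im}\,\delta\Omega$ needs no integration:

$$
\boxed{\;\Gamma_{nl}=\frac{\pi}{8}\lambda\mathcal N\gamma^2\Omega^2\sum_mC_{lm}\sum_{\rm res}\frac{u\,F_m^2}{|\Omega\tau'-m\Phi'|}\;} \tag{3.9}
$$

The inner sum runs over the solutions of Eq. (3.3) with $0<u<\sqrt Q$. Thus a mode is damped at this order if and only if some crossing orbit is resonant and has $F_m\neq0$.

For $\beta=1$, the terms of Eq. (3.8) cancel exactly for the mode $(0,1)$, whatever the masses, coupling and Fermi energy (Appendix E). This is the Generalized Kohn Theorem [18].

**Damping in the edge window.** Fix $\alpha$ and $\beta$. Appendix C proves the following statement about the rates (3.9):

*For almost every $(\kappa^2,Q)$ in the window (3.6), $\Gamma_{nl}>0$ for all modes with $\Omega_{nl}+l>2$.*

For equal trap frequencies, every mode satisfies this inequality except the Kohn mode, for which $\Omega_{01}+1=2$. The Kohn mode is then the only undamped condensate mode, even at zero temperature.

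**Fermions inside the condensate.** For $Q\le0$ the Fermi cloud has radius $x=\sqrt{1+Q/\kappa^2}\le1$, and there are no bands. Appendix D reduces Eq. (2.8) to the finite sum

$$
\frac{\delta\Omega}{\Omega}=\frac{\lambda\mathcal N}{2}\sum_{|j|\le2n+l}\sigma_j\,j^2\kappa^2\left[\frac{\gamma^2}{\Omega^2-j^2\kappa^2}-\frac{\alpha\gamma}{\Omega^2}\right],\qquad
\sigma_j=\kappa x^4\sum_{k=0}^na_k^2h_ke_{kj}. \tag{3.10}
$$

The coefficients are

$$
\begin{aligned}
a_k&=\frac{(-1)^{n-k}\,(k+l+\frac32)_n}{(n-k)!\,(k+l+2)_k}\;x^{2k+l}\;{}_2F_1\!\left(k-n,\,n+k+l+\tfrac32;\,2k+l+3;\,x^2\right),\\
h_k&=\frac{\Gamma(k+\frac32)\,\Gamma(k+l+\frac32)}{2(2k+l+2)\,k!\,\Gamma(k+l+2)},\\
\sum_je_{kj}e^{ij\psi}&=\cos^l\psi\;\frac{P_k^{(1/2,l+1/2)}(\cos2\psi)}{P_k^{(1/2,l+1/2)}(1)} .
\end{aligned} \tag{3.11}
$$

Here $(a)_k$ is the rising factorial, and the hypergeometric series terminates. Integrating Eq. (2.2) gives $\lambda=32\beta^2N_F/(5\pi\alpha\kappa^3x^6N_B)$, with $N_F$ the total fermion number.

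For equal masses and traps, the lowest monopole and quadrupole shifts become

$$
\frac{\delta\Omega_{10}}{\Omega_{10}}=-\frac{7x^2N_F}{16N_B}\,\frac{\gamma(1-\gamma)}{1+4\gamma},\qquad
\frac{\delta\Omega_{02}}{\Omega_{02}}=\frac{7x^2N_F}{16N_B}\,\frac{\gamma(1-\gamma)}{2\gamma-1}. \tag{3.12}
$$

These two cases involve only dilations, and so are also within reach of scaling methods [12].

A pole of Eq. (3.10) signals an avoided crossing. Keeping the frequency dependence of the resonant term gives

$$
(\Omega^2-\Omega_{nl}^2)(\Omega^2-j^2\kappa^2)=2\lambda\mathcal N\gamma^2\sigma_j\Omega_{nl}^4 .
$$

At $\Omega_{nl}=j\kappa$ the mode therefore splits by $\Omega_{nl}|\gamma|\sqrt{2\lambda\mathcal N\sigma_j}$, to leading order in $\sqrt\lambda$.

**Strength of the fragments.** Let a probe $O$ act on all atoms. At lowest order it induces $g_B\delta\rho_B=(\Omega^2-K_0)^{-1}K_0O$. The fermions then feel the radial field

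$$
U=r^l\left[1+\frac{\gamma l\beta^2\,\theta}{\Omega^2-l\beta^2}\right]\quad(O=r^lY_{lM},\ l\ge1),\qquad
U=r^2+\frac{\gamma\beta^2(5r^2-3)\,\theta}{\Omega^2-5\beta^2}\quad(O=r^2Y_{00}).
$$

The condensate response is symmetric, and it is real away from its poles. The absorptive part of the total response is therefore that of $(\lambda/g_B)\langle U,XU\rangle$. By Eq. (B2), the structure factor $S=-\pi^{-1}\mathrm{Im}\int O^*(\delta\rho_B+\delta\rho_F)\,d^3r$ is, away from the discrete lines,

$$
S(\Omega)=\frac{\lambda\Omega}{4g_B}\sum_mC_{lm}\sum_{\rm res}\frac{u}{|\Omega\tau'-m\Phi'|}\left[\int_{-\tau}^{\tau}U\cos(\Omega t-m\varphi)\,dt\right]^2 . \tag{3.13}
$$

The time integral is elementary, because both arcs are elliptic. Equation (3.13) is the large-cloud envelope of the fragmented spectrum.

**The potassium mixture.** Reference [5] has $\alpha=\beta=1$ and $\gamma=0.587$. The edge window is then $1.41<\varepsilon_F/\mu<2$. Table I of that work places its mixture of $10^5$ bosons and 969 fermions per species in this window.

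The lowest monopole mode is resonant when $\tau=\pi/\sqrt5$ is attained. By Eq. (3.5), this happens for about $1.40<\varepsilon_F/\mu<2.53$.

With $10^6$ bosons and 969 fermions per species, the Fermi cloud lies inside the condensate. Equation (3.12) then lowers the monopole frequency and raises the quadrupole one. The relative quadrupole shift is about 19 times larger, because $\gamma$ is close to the crossing at $1/2$.

Finally, the precession band occurs for $l=2$ but not for $l=0,1$. This is the selection rule of the low-energy peaks reported in Ref. [5], and it suggests their origin. We have not recomputed those finite-size spectra.

## IV. CONCLUSIONS AND OVERVIEW

We have obtained the fermion-induced shift and width of every Stringari mode, together with the bands and strength of the fermionic spectrum. The formulas cover attraction and repulsion, and any relative size of the two clouds. They also show that collisionless damping at zero temperature switches on and off with the Fermi energy, and that within the edge window it generically spares only the Kohn mode.

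The results are the first-order terms in $\lambda$ of the large-cloud RPA. We have not bounded the remainder, and the expansion is not uniform near band edges or for modes of very high order. Finite-size and quantum-fluctuation corrections to the pure condensate lie outside the model. In a finite cloud the edge is rounded, which cuts off the continuum of the edge window at high frequency. Exponential decay also requires $\Gamma$ to exceed the spacing of the fragments.

Equation (2.8) extends directly to anisotropic traps, but the crossing orbits are then generally not integrable. That case remains open.

## APPENDIX A: ORBITS

On the inner arc, conservation of energy and angular momentum gives $2\kappa^2(z_+^2+z_-^2)=Q+\kappa^2$ and $\kappa(z_+^2-z_-^2)=L$. This is Eq. (3.1).

At the exit point, $z=e^{i\varphi_1}$ and $\dot z=(u+iL)e^{i\varphi_1}$. Forming $-i\dot z\pm\kappa z$, we find

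$$
2\kappa z_\pm e^{\pm i\kappa t_1}=(L\pm\kappa-iu)\,e^{i\varphi_1},\qquad\text{so}\qquad
\varphi_1\mp\kappa t_1=\arg(L\pm\kappa+iu).
$$

The branches are fixed by $0<\varphi_1,\kappa t_1<\pi/2$.

The outer arc, measured from its apocenter, is $z=y_+e^{it}+y_-e^{-it}$ with $y_\pm>0$. At reentry, $z=e^{i\varphi_2}$ and $\dot z=(-u+iL)e^{i\varphi_2}$. Forming $z\mp i\dot z$ gives $t_2\mp\varphi_2=\arg(1\pm L+iu)$. Sums and differences of these relations yield Eq. (3.2).

For $\kappa^2\le0$ one has $Q>0$, and all orbits cross the edge. The inner arc and its exit time depend analytically on $\kappa^2$ for $\kappa^2<Q$. The formulas therefore continue to imaginary $\kappa$, with $2\kappa t_1=\arctan[2\kappa u/(Q-\kappa^2)]$, and hold at $\kappa=0$ as limits.

## APPENDIX B: MULTIPOLAR DECOMPOSITION

Consider a field $U(r)Y_{lM}$ with $U$ real. The measure on the Fermi surface is

$$
d^3r\,d^3p\;\delta(\varepsilon-\varepsilon_F)=8\pi^2L\,dL\,dt,\qquad -\tau<t<\tau,
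$$

times a normalized average over orientations of the orbit. For two points on one orbit, the addition theorem gives

$$
\overline{Y_{lM}^*(t)\,Y_{lM}(t')}=\frac{P_l[\cos(\varphi-\varphi')]}{4\pi}=\frac1{4\pi}\sum_mC_{lm}e^{-im(\varphi-\varphi')}.
$$

It thus suffices to apply $(D-i\Omega)^{-1}$ to $f(t)=Ue^{im\varphi}$, which obeys $f(t+2\tau)=e^{2im\Phi}f(t)$.

Put $\vartheta(t)=\Omega t-m\varphi(t)$, an odd function of $t$, and define

$$
F=\int_{-\tau}^\tau U\cos\vartheta\,dt,\qquad
G=\iint_{-\tau<t'<t<\tau}U(t)U(t')\sin[\vartheta(t)-\vartheta(t')]\,dt\,dt' .
$$

For $\mathrm{Im}\,\Omega>0$, the bounded solution of $\dot h-i\Omega h=f$ has the same quasiperiodicity as $f$. On $(-\tau,\tau)$ it is

$$
h(t)=\frac{e^{i\Omega t}}2\left[iF\cot\vartheta(\tau)+\int_{-\tau}^\tau{\rm sgn}(t-t')\,U(t')e^{-i\vartheta(t')}dt'\right]. \tag{B1}
$$

Indeed, the integral term solves the differential equation, and the constant enforces $h(\tau)=e^{2im\Phi}h(-\tau)$. It follows that

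$$
\int_{-\tau}^\tau f^*(f+i\Omega h)\,dt=\int_{-\tau}^\tau U^2dt-\Omega G-\frac\Omega2F^2\cot\vartheta(\tau).
$$

Substituting into Eq. (2.4), and doing the momentum integral of the local term directly, we obtain

$$
\langle U,XU\rangle=-\int p\,U^2r^2dr+\frac\Omega2\sum_mC_{lm}\int L\,dL\left[G+\frac{F^2}2\cot(\Omega\tau-m\Phi)\right]. \tag{B2}
$$

For $U=\theta w_{nl}$, the time integrals are restricted to $|t|<t_1$, where $Ue^{i\vartheta}=\sum_jc_je^{i\delta_jt}$. Integrating these exponentials gives Eq. (3.7). Equations (2.8) and (B2) then give Eq. (3.8).

Equations (3.9) and (3.13) follow from $\mathrm{Im}\cot(y+i0)=-\pi\sum_k\delta(y-k\pi)$ and $|L\,dL|=|u\,du|$.

## APPENDIX C: DAMPING IN THE EDGE WINDOW

Fix a mode with $\Omega+l>2$. All terms of Eq. (3.9) are nonnegative, so it is enough to study the resonance $m=-l$, $k=1$:

$$
\Omega\tau(u)+l\Phi(u)=\pi. \tag{C1}
$$

In the window, Eq. (3.4) shows that the left side has a strictly positive derivative. It rises from $0$ to $\Omega\tau_0+l\pi/2$. For $\kappa<1$, concavity gives $\arctan(\kappa y)>\kappa\arctan y$, and hence $\tau_0>\pi/2$. The final value therefore exceeds $(\Omega+l)\pi/2>\pi$.

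Equation (C1) thus has exactly one root, and the root is simple. By the implicit function theorem, the root and the value of $F_{-l}$ on it are real analytic functions on the connected triangle $0<\kappa^2<Q<1$.

To show that $F_{-l}$ does not vanish identically, set

$$
\kappa^2=1-2\epsilon,\qquad Q=1-\epsilon,\qquad u=\epsilon v,
$$

and let $\epsilon\to0$. By Eq. (3.2), each of $t_1,t_2,\varphi_1,\varphi_2$ tends to $\frac12\arctan2v$. By monotonicity, the root tends to the solution of $(\Omega+l)\arctan2v=\pi$, which is finite because $\Omega+l>2$.

In this limit $z\to e^{it}$ and $(\Omega+l)t_1\to\pi/2$. Since $w_{nl}(1)=1$,

$$
F_{-l}\to\int_{-t_1}^{t_1}\cos[(\Omega+l)t]\,dt=\frac2{\Omega+l}\neq0 .
$$

The zeros of a nonzero real analytic function on a connected domain form a set of measure zero. The union of these sets over the countably many modes also has measure zero, which proves the statement.

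## APPENDIX D: FERMIONS INSIDE THE CONDENSATE

For $Q\le0$, set $\mathbf y=\mathbf r/x$ and $\mathbf v=\mathbf p/\kappa x$. The Fermi surface is the sphere $y^2+v^2=1$, and the motion is $\mathbf y\to\mathbf y\cos\psi+\mathbf v\sin\psi$, with $\psi=\kappa t$.

Let $T_\psi f(\mathbf y)$ be the average of $f(\mathbf y\cos\psi+\mathbf v\sin\psi)$ over the direction of $\mathbf v$. This operator has three properties:

1. It commutes with rotations.
2. It does not raise the degree of a polynomial, because odd powers of $\mathbf v$ average to zero and $v^2=1-y^2$.
3. It is symmetric for the weight $\sqrt{1-y^2}\,d^3y$, because the measure on the sphere is invariant under the flow and under $\mathbf v\to-\mathbf v$.

The orthogonal polynomials $Z_kY_{lM}$, with $Z_k=y^lP_k^{(1/2,l+1/2)}(2y^2-1)$, are therefore eigenfunctions of $T_\psi$. Evaluation at $y=1$, where $\mathbf v=0$, shows that the eigenvalue is the last line of Eq. (3.11). This eigenvalue is a special case of the Raynal-Revai coefficients [19], and the polynomial method parallels that of Kalnajs for stellar disks [20].

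Now expand $w_{nl}(xy)=\sum_ka_kZ_k(y)$. The standard Jacobi norm gives $h_k=\int_0^1Z_k^2\sqrt{1-y^2}\,y^2dy$. To find $a_k$, put $b=l+\frac12$ and $\xi=y^2$. Rodrigues' formula and $k$ integrations by parts give

$$
a_kh_k=\frac{x^l}{2\,k!}\int_0^1\xi^{k+b}(1-\xi)^{k+1/2}\,\frac{d^k}{d\xi^k}P_n^{(0,b)}(2x^2\xi-1)\,d\xi .
$$

The derivative equals

$$
(-1)^{n-k}x^{2k}\,\frac{(k+b+1)_n}{(n-k)!}\;{}_2F_1(k-n,n+k+b+1;k+b+1;x^2\xi).
$$

Term-by-term integration yields the $a_k$ of Eq. (3.11).

Since $p=\kappa x\sqrt{1-y^2}$, the autocorrelation of $w$ on the Fermi surface is

$$
\frac1{4\pi}\int d^3r\,d^3p\;\delta(\varepsilon-\varepsilon_F)\,w^*(0)\,w(t)=\sum_j\sigma_je^{ij\kappa t},\qquad\sigma_j=\sigma_{-j}.
$$

Equation (2.4) then gives $\langle w,Xw\rangle=\sum_j\sigma_jj^2\kappa^2/(\Omega^2-j^2\kappa^2)$. Differentiating the autocorrelation twice at $t=0$ gives $\frac13\int p^3|\nabla w|^2d^3r=\sum_j\sigma_jj^2\kappa^2$. Inserting both relations in Eq. (2.8) proves Eq. (3.10).

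## APPENDIX E: PROOF OF THE KOHN MODE

Let $\beta=1$ and $w=x_3$, so that $\Omega=1$. Equation (2.3) and Newton's law imply

$$
\gamma\theta x_3=\alpha\,(x_3-\partial_3V)=\alpha\,(1+D^2)\,x_3 .
$$

The component of $\gamma\theta x_3$ at orbital frequency $\nu$ is thus $\alpha(1-\nu^2)$ times that of $x_3$. After symmetrization in $\nu$, the operator $X(1)$ weights this component by $\nu^2/(1-\nu^2)$. The resonant denominator cancels, so there is no damping, and

$$
\begin{aligned}
\gamma^2\langle\theta x_3,X\theta x_3\rangle
&=\frac{\alpha\gamma}{4\pi}\int d^3r\,d^3p\;\delta(\varepsilon-\varepsilon_F)\,\theta x_3\,(-D^2x_3)\\
&=\alpha\gamma\int_{r<1}p\,x_3\,\partial_3V\,d^3r
=\frac{\alpha\gamma}3\int_{r<1}(p^3-p_1^3)\,d^3r .
\end{aligned}
$$

The last step uses $p\,\partial_3V=-\partial_3(p^3-p_1^3)/3$ and an integration by parts. Since $|\nabla w|=1$, this cancels the second term of Eq. (2.8), and $\delta\Omega=0$.
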